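# A short proof of the perturbed Kullback–Leibler bounds for Dirichlet processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrault showed that the Kullback–Leibler tail bound for the mean of a Dirichlet process stays valid when some mass is deleted from the base measure inside the bound. We give short proofs of his theorems. Deleting mass at most one takes a single line of inequalities. Deleting more rests on one observation: the ratio between the proposed Beta bound and the true Beta tail is a conditional expectation. The argument also sharpens the later, unified form of Perrault's result.

## 1. Known results and what is new

### Setting

Let $\Omega$ be a compact metric space, let $f:\Omega\to\mathbb R$ be continuous, and let $f_{\min}\le u<f_{\max}$. Let $\mu=\alpha\nu_0$ be a finite measure of mass $\alpha>0$, and let $X\sim\mathrm{DP}(\mu)$ be a Dirichlet process. Write $\nu(g)=\int g\,d\nu$ and $|\nu|=\nu(\Omega)$. For a probability measure $\nu$, put
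$$
\mathcal K_{\inf}(\nu,u,f)=\inf\{\mathrm{KL}(\nu\|Q):\ Q\text{ a probability measure on }\Omega,\ Q(f)\ge u\}.
$$
For a finite measure $\nu$, put $K(\nu)=|\nu|\,\mathcal K_{\inf}(\nu/|\nu|,u,f)$, with $K(0)=0$. The question is which measures $0\le\eta\le\mu$ satisfy
$$
\mathbb P\big(X(f)\ge u\big)\le e^{-K(\mu-\eta)}. \tag{$*$}
$$
If $u=f_{\min}$, then $K\equiv0$ and there is nothing to prove. We therefore assume $u>f_{\min}$.

### Known results

For $\eta=0$, $(*)$ is the Chernoff bound; see Dümbgen [3] for Beta laws and [13, Lemma D.1] for Dirichlet laws. Henzi and Dümbgen [6] proved perturbed bounds for Beta laws. Perrault [9] enlarged their perturbation and extended it to Dirichlet processes. His two main theorems are A and B below.

**Theorem A** (unit mass; [9, §2.1]). *The bound $(*)$ holds for every $\eta\le\mu$ with $|\eta|\le1$. Among these measures, $K(\mu-\eta)$ is maximized by*
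$$
\eta^*=\mu|_{\{f>u_1\}}+\theta\,\mu|_{\{f=u_1\}},\qquad u_1=\inf\{x\ge u:\mu(f>x)\le1\},
$$
*where $\theta$ is the largest number in $[0,1]$ for which $|\eta^*|\le1$.*

The cap $\theta\le1$ is not written in [9]. It matters only when $\mu(f\ge u)<1$, where it is needed for $\eta^*\le\mu$.

For $a\ge1$, $b>0$ and $0<r<1$, let $L=\log(1/r)$, $\kappa=1/r-1$ and $d=a-b/\kappa$. With $\mathrm W_0$ the principal Lambert function, define
$$
S_0=\frac{a+b}{b+1},\qquad S_1=a-\frac{b(a-1)}{b+\kappa/L},\qquad S_\infty=d+\frac1L\,\mathrm W_0\!\Big(\frac{bLr^d}{1-r}\Big),
$$
$$
S_2=a-\frac b{\kappa^2}\Big(\sqrt{(bL+\kappa)^2+2\kappa^2L(a-1)}-(bL+\kappa)\Big).
$$
Let $M_i(a,b,r)=S_i$ if $a\ge1$, and $M_i(a,b,r)=a$ if $a<1$. At $r=1$, set $M_\infty=M_0$.

**Theorem B** (beyond unit mass; [9, §3.2]). *Suppose $f\ge0$. Let $v>u$, $\rho=\mu|_{\{f=v\}}$, $a=|\rho|$ and $b=\alpha-a$. For each $i\in\{0,1,2,\infty\}$, the bound $(*)$ holds with $\eta=(m/a)\rho$, where $m=M_i(a,b,u/v)$.*

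The hypothesis $f\ge0$ is missing from the statement in [9], but the proof there invokes a corollary stated for values in $[0,1]$. Section 5 shows that the statement is false without this hypothesis, and proves the correct version for signed $f$.

In [9], Theorem A is proved by superadditivity, Fekete's lemma and a large deviation principle, and Theorem B by reduction to the Beta case. The simplest earlier proof I know that covers both is in Perrault's sequel [10], which extends the Beta reduction to obtain the following.

**Theorem C** ([10, Theorem 3.1]). *Let $\rho\le\mu$ be carried by $\{f>u\}$, with $a=|\rho|$ and $b=\alpha-a$. Put $v=\min_{\operatorname{supp}\rho}f$ and $r=(u-f_{\min})/(v-f_{\min})$, and let $0\le m\le M_\infty(a,b,r)$. Then $(*)$ holds for a measure $\eta_{\mathrm{low}}\le\rho$ of mass $m$ that minimizes $\eta_{\mathrm{low}}(f)$.*

In B and C we may assume $a,b>0$. If $a=0$, then $\eta=0$ and Theorem A applies. If $b=0$, then $K(\mu-\eta)=0$.

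### What is new

For $a,b>0$ and $0<r\le1$, call $m\in[0,a]$ **admissible** if
$$
m+b\,\frac{r-r^m}{1-r}\le a, \tag{1}
$$
where the fraction is read as $m-1$ when $r=1$. This condition is equivalent to $m\le M_\infty(a,b,r)$; see Section 5.

**Theorem 1.** *Let $\mu=\rho+\sigma$, where $\rho$ and $\sigma$ are measures of masses $a,b>0$. Let $0<r\le1$, and suppose that*
$$
f>u\quad\text{and}\quad rf+(1-r)f_{\min}\ge u\qquad\rho\text{-almost everywhere}. \tag{2}
$$
*Then $(*)$ holds with $\eta=(m/a)\rho$ for every admissible $m$.*

The main contribution is the pair of short proofs: Theorem A in Section 3, and Theorem 1 in Section 4. Theorem 1 contains Theorem B. It also strengthens Theorem C, because it deletes mass proportionally from all of $\rho$, whereas Theorem C deletes it where $f$ is lowest. No result of [9] or [10] is assumed.

## 2. Standard tools

We use the same two standard tools as [9, 10].

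**Duality.** For $0<\lambda<\bar\lambda:=1/(f_{\max}-u)$, the function
$$
h=h_\lambda=1-\lambda(f-u)
$$
is continuous and positive. The formula of Honda and Takemura [7] (see also [5]) is
$$
K(\nu)=\sup_{0<\lambda<\bar\lambda}\nu(\log h_\lambda). \tag{3}
$$
A proof is included in the appendix. So $(*)$ follows once we show, for each fixed $\lambda$, that
$$
\mathbb P\big(X(h)\le1\big)\le e^{-(\mu-\eta)(\log h)}. \tag{4}
$$

**Gamma processes** (see [4, 14]). The gamma process $G_\nu$ is the random measure whose values on disjoint sets $A$ are independent $\mathrm{Gamma}(\nu(A),1)$ variables. Adding independent gamma processes adds their parameters. For $\nu\neq0$, the normalization $Y=G_\nu/|G_\nu|$ has law $\mathrm{DP}(\nu)$ and is independent of $|G_\nu|$. Moreover,
$$
\mathbb E\big[Y(h)^{-|\nu|}\big]=\mathbb E\,e^{G_\nu(1-h)}=e^{-\nu(\log h)}. \tag{5}
$$
Both equalities come from $\mathbb E e^{(1-x)T}=x^{-t}$, valid for $T\sim\mathrm{Gamma}(t,1)$ and $x>0$. For the first, condition on $Y$. For the second, which is trivial when $\nu=0$, take $h$ simple and pass to a monotone limit. This is the Cifarelli–Regazzini identity [2], derived as in [14, §11].

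## 3. Proof of Theorem A

Write $X=(G+G')/|G+G'|$, where $G$ and $G'$ are independent gamma processes with parameters $\mu-\eta$ and $\eta$. Since $|\eta|\le1$, the variable $|G'|$ is stochastically dominated by a unit exponential. Thus $\mathbb P(|G'|\ge x)\le e^{-x}$ for every real $x$.

The event $X(h)\le1$ says that $G'(1-h)\ge-G(1-h)$, and $1-h\le1$. Conditioning on $G$ and using (5),
$$
\mathbb P\big(X(h)\le1\big)\le\mathbb P\big(|G'|\ge-G(1-h)\big)\le\mathbb E\,e^{G(1-h)}=e^{-(\mu-\eta)(\log h)}.
$$
This is (4).

For the maximizer, note that $q=-\log h$ is an increasing function of $f$. Let $q_1=-\log(1-\lambda(u_1-u))\ge0$ be its value at level $u_1$. Every $\eta\le\mu$ with $|\eta|\le1$ satisfies
$$
\eta(q)\le q_1+\mu\big((q-q_1)^+\big).
$$
Equality holds for $\eta^*$. Indeed, either $u_1=u$ and $q_1=0$, or $\mu(f>u_1)\le1\le\mu(f\ge u_1)$ and $|\eta^*|=1$. So $\eta^*$ maximizes $(\mu-\eta)(\log h_\lambda)$ for every $\lambda$, and by (3) it maximizes $K(\mu-\eta)$. ∎

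The conditioning step is a form of the randomized Markov inequality of Ramdas and Manole [11]. Related arguments with exponential variables, for $\mathrm{Dirichlet}(1,\dots,1)$ weights, appear in [1, 8].

## 4. Proof of Theorem 1

Let $B\sim\mathrm{Beta}(a,b)$, let $m$ be admissible, and put
$$
c=a-m,\qquad\varphi(s)=s^c(1-s)^b.
$$

**Lemma 2.** *If $0<y<p<1$ and $p\le r$, then*
$$
\frac{\mathbb P(B\ge p)}{\mathbb P(B\ge y)}\le\frac{\varphi(p)}{\varphi(y)}.
$$

*Proof.* Let $k(s)=s^{-m}\big((b+c)s-c\big)$. Then $-\varphi'(s)=k(s)\,s^{a-1}(1-s)^{b-1}$ and $\varphi(1)=0$. Integrating over $[s,1]$ gives
$$
\frac{\varphi(s)}{\mathbb P(B\ge s)}=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\;\mathbb E\big[k(B)\mid B\ge s\big],\qquad0<s<1. \tag{6}
$$

The function $s^{m+1}k'(s)=mc-(m-1)(b+c)s$ is affine and is nonnegative at $0$. So once $k'$ becomes negative, it stays negative. Condition (1) says that $k(r)\le k(1)$ if $r<1$, and that $k'(1)\ge0$ if $r=1$. Hence $k$ is nondecreasing on $(0,r]$, and $k\ge k(r)$ on $[r,1]$.

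In particular, $k\le k(p)$ to the left of $p$, and $k\ge k(p)$ to the right of $p$. Enlarging the conditioning event in (6) from $\{B\ge p\}$ to $\{B\ge y\}$ therefore cannot increase the conditional mean. This is the claim. ∎

*Proof of Theorem 1.* Normalizing a sum of independent gamma processes $G_\rho+G_\sigma$ gives
$$
X=BY+(1-B)Z,
$$
where $B\sim\mathrm{Beta}(a,b)$, $Y\sim\mathrm{DP}(\rho)$ and $Z\sim\mathrm{DP}(\sigma)$ are independent. Put $V=Y(h)>0$ and $W=Z(h)>0$. By (2), almost surely $V<1$ and $rV+(1-r)W\le1$. We claim that
$$
\mathbb P\big(BV+(1-B)W\le1\ \big|\ V,W\big)\le V^{-c}W^{-b}. \tag{7}
$$

If $W\le1$, the right side is at least $1$. Otherwise, define $p\in(0,1)$ by $pV+(1-p)W=1$. Then $p\le r$, and the event in (7) is $\{B\ge p\}$. Take $y=pV<p$, so that $1-y=(1-p)W$. Then $\varphi(p)/\varphi(y)=V^{-c}W^{-b}$, and Lemma 2 gives (7).

Now take expectations. By independence, Jensen's inequality (as $0\le c\le a$) and (5),
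$$
\mathbb P\big(X(h)\le1\big)\le\big(\mathbb EV^{-a}\big)^{c/a}\,\mathbb EW^{-b}=\exp\Big(-\frac ca\,\rho(\log h)-\sigma(\log h)\Big).
$$
Since $\frac ca\rho+\sigma=\mu-\eta$, this is (4). ∎

## 5. Recovering Theorems B and C

### The constants $M_i$ are admissible

The left side of (1) is strictly increasing in $m$, and it is at most $m$ when $m\le1$. So for $a\le1$, every $m\in[0,a]$ is admissible. For $r=1$, condition (1) reads $m\le S_0$.

Now let $a\ge1$ and $r<1$, and put $z=\kappa(a-m)/b\ge0$. Condition (1) becomes $1-z\le r^{m-1}$, that is,
$$
L(m-1)\le-\log(1-z),
$$
where the right side is $+\infty$ for $z\ge1$. As in [9], the numbers $S_0,S_1,S_2,S_\infty$ are the solutions $m\in[1,a]$ obtained by equating $L(m-1)$ with, respectively, the four terms of
$$
\frac L\kappa\,z\ \le\ z\ \le\ z+\frac{z^2}2\ \le\ -\log(1-z).
$$
Indeed, the first two equations are linear. The third is $z^2+2(1+bL/\kappa)z=2L(a-1)$, and the fourth is $L(m-d)e^{L(m-d)}=bLr^d/(1-r)$.

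Each of the four terms is nonincreasing in $m$ and vanishes at $m=a$, while $L(m-1)$ increases. Hence $1\le S_0\le S_1\le S_2\le S_\infty\le a$. In every case the admissible set is $[0,M_\infty]$, and it contains each $M_i$.

### Theorem B

Take $\rho=\mu|_{\{f=v\}}$ and $r=u/v$. Since $0\le f_{\min}<u<v$, we have $0<r<1$, and (2) holds. Theorem 1 gives Theorem B. ∎

For $f$ of arbitrary sign, take $r=(u-f_{\min})/(v-f_{\min})$ instead. Condition (2) again holds, so Theorem B is true with this $r$ in place of $u/v$. When $i=0$ or $a\le1$, the constant $M_i$ does not depend on $r$, so no change is needed.

In the other cases a change is necessary. Let $\Omega=\{-1,1\}$, $f(x)=x$, $\mu=2\delta_1+\delta_{-1}$ and $v=1$, and let $u\downarrow0$. Then
$$
\mathbb P\big(X(f)\ge u\big)=1-\Big(\frac{1+u}2\Big)^2\longrightarrow\frac34.
$$
For $i\in\{1,2,\infty\}$ we have $m=M_i(2,1,u)\to2$, because $S_1\to2$. Taking $\lambda=1/2$ in (3) gives
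$$
e^{-K(\mu-m\delta_1)}\le\Big(\frac{1+u}2\Big)^{m-2}\,\frac2{3+u}\longrightarrow\frac23.
$$
So with $r=u/v$ and signed $f$, the bound $(*)$ fails for small $u$.

### Theorem C, and the improvement

The data of Theorem C satisfy (2). By Theorem 1, it suffices to show that
$$
K\big(\mu-\tfrac ma\rho\big)\ge K(\mu-\eta_{\mathrm{low}}). \tag{8}
$$
The corresponding objectives in (3) differ by
$$
\Delta(\lambda)=\big(\tfrac ma\rho-\eta_{\mathrm{low}}\big)(-\log h_\lambda),\qquad\Delta(0)=0.
$$
The measure $\eta_{\mathrm{low}}$ is the part of $\rho$ where $f$ is lowest. So a strictly increasing function of $f$ has no larger integral under $\eta_{\mathrm{low}}$ than under $\frac ma\rho$. Applying this to $(f-u)/h_\lambda$ gives $\Delta'\ge0$, and (8) follows. ∎

If $0<m<a$ and $f$ is not $\rho$-almost everywhere constant, then $\Delta'>0$. If also $K(\mu-\eta_{\mathrm{low}})>0$, a maximizing sequence for it in (3) stays away from $\lambda=0$, so (8) is strict.

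## 6. Comparison with the earlier proofs

Section 3 replaces the two superadditivity lemmas, Fekete's lemma and the large deviation principle of [9] with one conditioning step.

Section 4 keeps two earlier ideas. Splitting off a Beta variable is due to Perrault [9, 10]. The function $k$ is, up to a constant factor, his ratio of derivatives $J$, which follows the method of [6]. Comparing integrals through the ratio of their integrands is classical; see [12] for its use with Beta laws. The simplifications relative to [10] are as follows.

| Step | In [10] | Here |
|---|---|---|
| Beta bound | Case analysis of the sign changes of $J-1$, plus an auxiliary inequality to locate the threshold | The conditional mean (6) |
| Random threshold | A separate proof that $S_\infty$ is monotone in $r$ | Not needed, since Lemma 2 covers all $p\le r$ |
| Perturbation in the weights | A comparison of Dirichlet means, which forces the choice $\eta_{\mathrm{low}}$ | Jensen's inequality |
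| Averaging | A proposition on random $\mathcal K_{\inf}$ values over partitions | A product of two moments, since $\lambda$ is fixed |

## Appendix: proof of the duality formula (3)

This is the standard argument. By homogeneity, assume $|\nu|=1$. Put $\psi(\lambda)=\nu(\log h_\lambda)$, which is smooth on $[0,\bar\lambda)$ with $\psi(0)=0$.

Let $Q(f)\ge u$ and $\mathrm{KL}(\nu\|Q)<\infty$, and put $D=d\nu/dQ$. By Jensen's inequality,
$$
\psi(\lambda)-\mathrm{KL}(\nu\|Q)=\nu\big(\log(h_\lambda/D)\big)\le\log Q(h_\lambda)\le0.
$$
So $K(\nu)\ge\sup\psi$.

For the converse, if $\nu(f)\ge u$, then $K(\nu)=0=\psi(0+)$. Otherwise $\psi'(0)>0$. Let $\ell$ be the first zero of $\psi'$ in $(0,\bar\lambda)$, or $\ell=\bar\lambda$ if there is none. The identity $\nu(1/h_\lambda)=1-\lambda\psi'(\lambda)$ and Fatou's lemma give $\nu(1/h_\ell)\le1$, with equality if $\ell<\bar\lambda$.

Complete $h_\ell^{-1}\nu$ to a probability measure $Q$ by placing any missing mass at a maximizer of $f$, where $h_{\bar\lambda}$ vanishes. Then $Q(h_\ell)=1$, so $Q(f)=u$. Also $d\nu/dQ=h_\ell$. Therefore
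$$
K(\nu)\le\nu(\log h_\ell)=\lim_{\lambda\uparrow\ell}\psi(\lambda),
$$
by monotone convergence on $\{f>u\}$ and on $\{f\le u\}$. ∎
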